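\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage{hyperref}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\pitilde}{\widetilde{\pi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[The Digit Derivative Basis via Partial Fractions]{The Integral Digit Derivative Basis via Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pfrak\in\FF_q[\theta]$ be monic and irreducible, with a root $\zeta$. Maurischat and Perkins showed that digit monomials in the Taylor coefficients of the Anderson-Thakur function $\omega$ at the roots of $\pfrak$ form an integral basis for each Carlitz $\pfrak$-power torsion extension of $\FF_q(\zeta,\theta)$. We give a short proof. By partial fractions, these coefficients generate the ring of integers. By the functional equation of $\omega$, the digit monomials span it. Their number is the degree of the extension, so they are a basis.
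\end{abstract}

\maketitle

\section{Introduction}

\subsection{Carlitz torsion extensions}
Put $A:=\FF_q[\theta]$ and $K:=\FF_q(\theta)$, and let $\CC_\infty$ be a completed algebraic closure of $\FF_q((1/\theta))$, with $|\theta|=q$. The {\it Carlitz module} is the $\FF_q$-linear action $a\mapsto\cfrak_a$ of $A$ on $\CC_\infty$ with $\cfrak_\theta(X)=X^q+\theta X$. For monic $a$, the additive polynomial $\cfrak_a(X)\in A[X]$ is monic of degree $q^{\deg a}$, with derivative $a$. Its set of roots is denoted $C[a]$.

The {\it Carlitz exponential} is the entire function
\[ \exp_C(X)=\sum_{m\geq0}\frac{X^{q^m}}{D_m} \]
determined by $D_0=1$ and $\exp_C(aX)=\cfrak_a(\exp_C(X))$ for $a\in A$. Its kernel has the form $\pitilde A$, and
\begin{equation}\label{eq:torsion}
C[a]=\{\exp_C(\pitilde b/a): b\in A,\ \deg b<\deg a\}\cong A/aA .
\end{equation}
Fix a monic irreducible $\pfrak\in A$ of degree $d$, with roots $\zeta=\zeta_1,\dots,\zeta_d\in\CC_\infty$. For $n\geq 0$, the element $x_n:=\exp_C(\pitilde/\pfrak^{n+1})$ generates the $A$-module $C[\pfrak^{n+1}]$, and we set $K_n:=K(x_n)$.

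\subsection{Angl\`es-Pellarin and Maurischat-Perkins}
Choose $\lambda_\theta$ with $\lambda_\theta^{q-1}=-\theta$. The {\it Anderson-Thakur function} \cite[\S2.5]{AT} is
\begin{equation}\label{eq:product}
\omega(t):=\lambda_\theta\prod_{m\geq0}\Bigl(1-\frac{t}{\theta^{q^m}}\Bigr)^{-1}.
\end{equation}
Its residue at $t=\theta$ generates the kernel of $\exp_C$, and as usual we take $\pitilde$ to be minus this residue. The values at $\zeta_i$ of the {\it hyperderivatives} $\omega^{(j)}$ are the Taylor coefficients
\[ \omega(\zeta_i+X)=\sum_{j\geq0}\omega^{(j)}(\zeta_i)X^j . \]
Angl\`es and Pellarin \cite{AP} found that $\omega^{(n)}(\zeta)$ generates the field $K_n(\zeta)$ over $K(\zeta)$, and that $\omega(\zeta)$ is a constant multiple of one of Thakur's Gauss sums \cite{Th}. Maurischat and Perkins, guided by Conrad's digit principle \cite{Co}, then obtained the following integral refinement. Its case $n=0$ goes back to \cite{An} and \cite{AP}.

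\begin{thm*}[Maurischat-Perkins \cite{MP}]
For every $n\geq0$, the products
\[ \prod_{j=0}^n\prod_{i=1}^d\omega^{(j)}(\zeta_i)^{e_{j,i}},\qquad 0\leq e_{j,i}\leq q-1,\quad (e_{0,1},\dots,e_{0,d})\neq(q-1,\dots,q-1), \]
are an $A[\zeta]$-basis of the integral closure of $A[\zeta]$ in $K_n(\zeta)$.
\end{thm*}

The only earlier proof we know of is theirs, which we describe from the 2016 arXiv version. It begins with linear independence. An induction with Newton polygons gives the valuations of all the $\omega^{(j)}(\zeta_i)$ above $\pfrak$, which yields independence and rules out denominators at these primes. Denominators at the other primes are then ruled out one layer of the tower at a time, using the Galois action on the $\omega^{(j)}(\zeta_i)$, interpolation over the Galois group, and a descending induction on the exponents.

\subsection{New results}
We show instead that the products {\it span} the ring of integers. There are $[K_n(\zeta):K(\zeta)]$ of them, so independence is then automatic. Spanning comes from two observations.
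\begin{enumerate}
\item The $\omega^{(j)}(\zeta_i)$ with $j\leq n$ have the same $\FF_q(\zeta)$-span as $C[\pfrak^{n+1}]$, by partial fractions. Hence they generate the ring of integers as an $A[\zeta]$-algebra.
\item The functional equation of $\omega$ rewrites any monomial in them which is not listed in the theorem in terms of monomials of smaller total degree.
\end{enumerate}
The argument needs neither the valuations of the $\omega^{(j)}(\zeta_i)$ nor their Galois conjugates, and there is no induction on $n$. It uses two standard facts, both also recalled in \cite{MP}: the polar expansion of $\omega$, and the generation of the ring of integers by $x_n$. We prove both in \S\ref{sec:gen}, so that the reader can see all of the work. The proof itself occupies \S\S\ref{sec:span}--\ref{sec:basis}. It also gives generators and relations for the ring of integers (Corollary \ref{cor:pres}), and applies to composite conductors (Remark \ref{rem:composite}).

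Each observation has antecedents. The first can be deduced from a later theorem of Maurischat and Perkins \cite[Theorem A]{MP2}, which gives an $\FF_q$-basis of the torsion of a Drinfeld module and is applied there to generate fields; see Hu and Ou-Yang \cite{HO} for general moduli. Our derivation of it follows the point of view of \cite[\S4]{Pe} and \cite{AP}, in which $\omega$ is the exponential of $\pitilde/(\theta-t)$. The recursion \eqref{eq:carry} behind the second is recorded in \cite{MP}, where it serves to motivate the bound $q-1$ on the exponents. Reduction by relations of this shape is familiar from the finite group schemes of Raynaud \cite{Ra} and of Drinfeld (see \cite{Po}). Our contribution is to notice that these two observations and a count prove the whole theorem.

\section{Generalities}\label{sec:gen}

\subsection{Notations: $\FF,B,B_n,N,w_{j,i}$}
Let $\FF:=\FF_q(\zeta)$ and $B:=A[\zeta]=\FF[\theta]$. Fix $n\geq0$, let $B_n$ be the integral closure of $B$ in $K_n(\zeta)$, and put
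\[ N:=(q^d-1)q^{dn}. \]
The index $i$ is read modulo $d$, and the roots are numbered so that $\zeta_{i+1}=\zeta_i^q$. We abbreviate
\[ w_{j,i}:=\omega^{(j)}(\zeta_i)\quad(j\geq0),\qquad w_{-1,i}:=0 . \]

\subsection{The Anderson-Thakur function}
The product \eqref{eq:product} shows that $\omega$ has no zeros and that
\begin{equation}\label{eq:fe}
\omega(t)^q=(t^q-\theta)\,\omega(t^q).
\end{equation}
The next formula is well known; see \cite[\S4]{Pe}.

\begin{lem}[{\bf Polar expansion}]\label{lem:polar}
We have $\displaystyle\omega(t)=\sum_{m\geq0}\frac{\pitilde^{q^m}}{D_m(\theta^{q^m}-t)}$.
\end{lem}

\begin{proof}
The sum is a meromorphic function $h$ with simple poles at the $\theta^{q^m}$ and Taylor series $\sum_{l\geq0}\exp_C(\pitilde/\theta^{l+1})t^l$. By the functional equation of $\exp_C$, it satisfies \eqref{eq:fe}. So $u:=h/\omega$ is entire and $u(t)^q=u(t^q)$, which forces $u\in\FF_q[t]$. Comparing residues gives $u(\theta)=1$, whence $u=1$.
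\end{proof}

\subsection{The ring of integers}
Over $A$, the following is textbook material \cite{Ha}, \cite[Chapter 12]{Ro}. The usual argument for prime power cyclotomic fields works directly over $B$.

\begin{lem}[{\bf Cyclotomic integers}]\label{lem:integers}
We have $[K_n(\zeta):K(\zeta)]=N$ and $B_n=B[x_n]$.
\end{lem}

\begin{proof}
Write $x:=x_n$ and $R:=B[x]$. The polynomial $\Phi(X):=\cfrak_\pfrak(\cfrak_{\pfrak^n}(X))/\cfrak_{\pfrak^n}(X)\in A[X]$ is monic of degree $N$ with constant term $\pfrak$, and its roots are the generators of $C[\pfrak^{n+1}]$. Any two generators divide each other in $R$, because $X$ divides every $\cfrak_a(X)$. Hence $\pfrak R=x^NR$. As $\theta-\zeta$ is a simple factor of $\pfrak$, the primes of $K_n(\zeta)$ above it have ramification index at least $N$. So the degree is $N$, and $R\cong B[X]/(\Phi)$.

Let $\mfrak$ be a maximal ideal of $R$, lying over the prime element $\ell$ of $B$. If $\ell\mid\pfrak$, then $x\in\mfrak$, and $R/xR\cong B/\pfrak B$ is a product of fields. If $\ell\nmid\pfrak$, then $R/\ell R\cong(B/\ell B)[X]/(\Phi)$ is a product of fields, since $\Phi$ divides $\cfrak_{\pfrak^{n+1}}(X)$, whose derivative $\pfrak^{n+1}$ is a unit modulo $\ell$. Thus $\mfrak R_\mfrak$ is generated by $x$ or by $\ell$. Every $R_\mfrak$ is therefore a discrete valuation ring, and $R$ is integrally closed.
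\end{proof}

In particular, $B_n$ is the ring written $A_n[\zeta]$ in \cite{MP}, where $A_n$ is the integral closure of $A$ in $K_n$.

\section{Results}

\subsection{Partial fractions and torsion}\label{sec:span}

\begin{prop}[{\bf Generators}]\label{prop:span}
The $w_{j,i}$ with $0\leq j\leq n$ and $1\leq i\leq d$ span the same $\FF$-subspace of $\CC_\infty$ as $C[\pfrak^{n+1}]$. Hence they lie in $B_n$ and generate it as a $B$-algebra.
\end{prop}

\begin{proof}
On the $\FF$-vector space $V:=\{b/\pfrak^{n+1}: b\in B,\ \deg b<d(n+1)\}$ of rational functions in $\theta$, define an $\FF$-linear map
\[ E:V\to\CC_\infty,\qquad E(f):=\sum_{m\geq0}\frac{\pitilde^{q^m}}{D_m}\,f(\theta^{q^m}). \]
The series converges because $\exp_C$ is entire and $|f(\theta^{q^m})|<1$. We compute $E(V)$ from two spanning sets of $V$.

First, $V$ is spanned by $V\cap K$. For $f\in V\cap K$ we have $f(\theta^{q^m})=f^{q^m}$, so $E(f)=\exp_C(\pitilde f)$. By \eqref{eq:torsion}, these values make up $C[\pfrak^{n+1}]$.

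Second, $V$ is spanned by the partial fractions $(\theta-\zeta_i)^{-j-1}$ with $0\leq j\leq n$ and $1\leq i\leq d$. Putting $t=\zeta_i+X$ in Lemma \ref{lem:polar} and taking the coefficient of $X^j$ gives
\[ w_{j,i}=\sum_{m\geq0}\frac{\pitilde^{q^m}}{D_m(\theta^{q^m}-\zeta_i)^{j+1}}=E\bigl((\theta-\zeta_i)^{-j-1}\bigr). \]

So both spans equal $E(V)$. The $B$-algebra generated by the $w_{j,i}$ is therefore $B[C[\pfrak^{n+1}]]=B[x_n]$, which is $B_n$ by Lemma \ref{lem:integers}.
\end{proof}

\subsection{Relations among the \boldmath$\omega^{(j)}(\zeta_i)$}

\begin{prop}[{\bf Relations}]\label{prop:rel}
For all $j\geq0$ and all $i$,
\begin{gather}
w_{j,i}^{\,q}=(\zeta_{i+1}-\theta)\,w_{j,i+1}+w_{j-1,i+1},\label{eq:carry}\\
(w_{0,1}\cdots w_{0,d})^{q-1}=(-1)^d\,\pfrak.\label{eq:norm}
\end{gather}
\end{prop}

\begin{proof}
Put $t=\zeta_i+X$ in \eqref{eq:fe}, so that $t^q=\zeta_{i+1}+X^q$. The coefficient of $X^{qj}$ gives \eqref{eq:carry}. For \eqref{eq:norm}, multiply the $d$ relations \eqref{eq:carry} with $j=0$ and cancel $w_{0,1}\cdots w_{0,d}$, which is non-zero because $\omega$ has no zeros.
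\end{proof}

\subsection{The integral basis}\label{sec:basis}
Call $\prod_{j=0}^n\prod_{i=1}^d w_{j,i}^{e_{j,i}}$ a {\it digit monomial} if $0\leq e_{j,i}\leq q-1$ for all $j,i$, and $e_{0,i}\neq q-1$ for some $i$. Monomials are indexed by their exponents, and the {\it degree} of a monomial is $\sum_{j,i} e_{j,i}$.

\begin{thm}[{\bf Digit derivative basis}]\label{thm:main}\
\begin{enumerate}
\item For $n\geq0$, the digit monomials are a basis of $B_n$ over $B$.
\item For $n\geq1$, the products $\prod_{i=1}^d w_{n,i}^{e_i}$ with $0\leq e_i\leq q-1$ are a basis of $B_n$ over $B_{n-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:span}, the monomials in the $w_{j,i}$ with $0\leq j\leq n$ span $B_n$ over $B$. A monomial which is not a digit monomial contains the left side of \eqref{eq:carry} or of \eqref{eq:norm} as a factor. Substituting the right side writes it as a $B$-linear combination of monomials of smaller degree in the same elements. By induction on the degree, the digit monomials span $B_n$ over $B$.

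They therefore span $K_n(\zeta)$ over $K(\zeta)$. This space has dimension $N$ by Lemma \ref{lem:integers}, and there are $(q^d-1)q^{dn}=N$ digit monomials. So they are linearly independent, which proves (1).

For (2), group the digit monomials by their factor $\mu=\prod_i w_{n,i}^{e_{n,i}}$. Part (1) for $n$ and for $n-1$ gives $B_n=\bigoplus_\mu B_{n-1}\,\mu$.
\end{proof}

This is the theorem of the introduction, together with the relative form in which it is proved in \cite{MP}.

\subsection{Complements}
The proof also shows that there are no further relations.

\begin{cor}[{\bf Presentation of the ring of integers}]\label{cor:pres}
As a commutative $B$-algebra, $B_n$ is presented by the generators $w_{j,i}$ with $0\leq j\leq n$ and $1\leq i\leq d$, the relations \eqref{eq:carry} for these indices, and the relation \eqref{eq:norm}.
\end{cor}

\begin{proof}
The algebra with this presentation maps to $B_n$. The degree reduction above shows that it is spanned by its digit monomials, and these map to a basis.
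\end{proof}

\begin{rem}
Take $q=2$, $\pfrak=\theta^2+\theta+1$ and $n=0$, and write $u=\omega(\zeta_1)$, $v=\omega(\zeta_2)$. The decomposition $1/\pfrak=1/(\theta-\zeta_1)+1/(\theta-\zeta_2)$ gives $x_0=u+v$, and then \eqref{eq:carry} gives $x_0^2=(\theta+\zeta_1)u+(\theta+\zeta_2)v$. The matrix expressing $1,x_0,x_0^2$ in the digit basis $1,u,v$ has determinant $\zeta_1+\zeta_2=1$, a unit as expected.
\end{rem}

\begin{rem}\label{rem:composite}
Let $a\in A$ be any non-constant monic polynomial, and now let $\FF$ be its splitting field over $\FF_q$. It is classical that $K(C[a])$ has degree $\#(A/aA)^\times$ over $K$, constant field $\FF_q$, and ring of integers $A[C[a]]$; see \cite{Ha} and \cite[Chapter 12]{Ro}. Extending the constants to $\FF$ then preserves the degree and, being \'etale, commutes with integral closure. This replaces Lemma \ref{lem:integers}. The proofs of Propositions \ref{prop:span} and \ref{prop:rel} carry over with $a$ in place of $\pfrak^{n+1}$, giving one relation \eqref{eq:norm} for each prime factor of $a$. So the ring of integers of $\FF(\theta,C[a])$ is spanned over $\FF[\theta]$ by the products
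\[ \prod_{a(\xi)=0}\ \prod_{0\leq j<\operatorname{ord}_\xi a}\omega^{(j)}(\xi)^{e_{j,\xi}},\qquad 0\leq e_{j,\xi}\leq q-1, \]
in which each prime factor of $a$ has a root $\xi$ with $e_{0,\xi}\neq q-1$. There are $\#(A/aA)^\times$ of them, so they are again a basis.
\end{rem}

\end{document}
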